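\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Sidon subsets of random sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kohayakawa, Lee, R\"odl, and Samotij found the order of magnitude of the largest Sidon set contained in a $p$-random subset of $\{1,\ldots,n\}$ for all $p$ outside a window around $n^{-1/3}$. Inside the window, their bounds differ by a factor of up to $\log n/\log\log n$. We close this gap by showing that the answer there is $\Theta((n\log n)^{1/3}+(np)^{1/2})$. We also show that for every $h\geq 3$, the largest $B_h$-subset has order $(n\log n)^{1/(2h-1)}$ throughout the interior of the range of $p$ in which it was known to be $n^{1/(2h-1)+o(1)}$. Both proofs use a general container theorem in which one random sample serves for many consecutive steps. The result on Sidon sets also needs an inverse theorem that describes the containers at which this process stops.
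\end{abstract}

\section{Introduction}

A set of integers is a \emph{$B_h$-set} if all sums $a_1+\ldots+a_h$ of its elements, with $a_1\leq\ldots\leq a_h$, are distinct. The $B_2$-sets are called \emph{Sidon sets}. For a finite set $A$ of integers, let $F_h(A)$ be the largest size of a $B_h$-set contained in $A$. Classical results of Erd\H{o}s and Tur\'an~\cite{ErTu} and Singer~\cite{Si} give $F_2([n])=(1+o(1))\sqrt n$, where $[n]=\{1,\ldots,n\}$. Koml\'os, Sulyok, and Szemer\'edi~\cite{KoSuSz} proved that intervals are, up to a constant factor, the worst case:
\begin{equation}\label{eq:KSS}
F_2(A)=\Omega\big(\sqrt{|A|}\big)\quad\text{for every finite $A\subseteq\Z$}.
\end{equation}

It is natural to ask what happens for a typical set $A$ of a given density. Let $[n]_p$ be the random set that contains each element of $[n]$ independently with probability $p$. We say that an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ with $n$. For problems whose extremal sets have positive density, questions of this kind are answered by the transference theorems of Conlon and Gowers~\cite{CoGo} and Schacht~\cite{Sc}. Sidon sets are much sparser and behave differently. Kohayakawa, Lee, R\"odl, and Samotij showed that $F_2([n]_p)$ passes through three phases.

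\begin{thm}[{\cite{KLRS}}]\label{thm:KLRS}
For every positive $\delta$, a.a.s.
\[
F_2([n]_p)=
\begin{cases}
\Theta(np), & \text{if $n^{-1}\ll p\leq 2n^{-2/3}$},\\
\Theta\big((n\log(n^2p^3))^{1/3}\big), & \text{if $2n^{-2/3}\leq p\leq n^{-1/3-\delta}$},\\
\Theta\big((np)^{1/2}\big), & \text{if $p\geq n^{-1/3}(\log n)^{8/3}$}.
\end{cases}
\]
\end{thm}

The order of magnitude between the second and the third phase was left open. The bounds in~\cite{KLRS} are furthest apart, by a factor of order $\log n/\log\log n$, when $p$ is about $n^{-1/3}(\log n)^{2/3}$. This is where algebraic constructions overtake random-like ones. The loss arises because the enumeration of Sidon sets in~\cite{KLRS} begins by choosing about $(n\log n)^{1/3}$ elements freely, at a cost of order $\log n$ each. When $p=n^{-1/3+o(1)}$, the remaining elements save too little to repay this cost.

Less is known for $h\geq3$. In a series of papers, Dellamonica, Kohayakawa, Lee, R\"odl, and Samotij~\cite{DKLRS1,DKLRS2,DKLRS3} determined $F_h([n]_p)$ up to a factor of $n^{o(1)}$. Once more there is a long middle phase in which the exponent does not depend on $p$.

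\begin{thm}[{\cite{DKLRS3}}]\label{thm:DKLRS}
If $h\geq2$ and $n^{-\frac{2h-2}{2h-1}}\leq p\leq n^{-\frac{h-1}{2h-1}}$, then a.a.s.\ $F_h([n]_p)=n^{1/(2h-1)+o(1)}$.
\end{thm}

In this paper, we complete Theorem~\ref{thm:KLRS} and sharpen Theorem~\ref{thm:DKLRS}. Our two main tools, Theorems~\ref{thm:containers} and~\ref{thm:inverse}, need some preparation, so we begin with their consequences.

\subsection{New results}

\subsubsection{Sidon sets}

Our first result says that the two known lower bounds are all there is, up to a constant factor, even in the window where they meet.

\begin{thm}\label{thm:Sidon}
If $2n^{-2/3}\leq p\leq1$, then a.a.s.
\[
F_2([n]_p)=\Theta\Big(\big(n\log(n^2p^3)\big)^{1/3}+(np)^{1/2}\Big),
\]
where the implicit constants are absolute.
\end{thm}

\subsubsection{$B_h$-sets}

Our second result identifies the factor $n^{o(1)}$ in Theorem~\ref{thm:DKLRS}.

\begin{thm}\label{thm:Bh}
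For every $h\geq2$ and every positive $\eps$, if $n^{-\frac{2h-2}{2h-1}+\eps}\leq p\leq n^{-\frac{h-1}{2h-1}-\eps}$, then a.a.s.
\[
F_h([n]_p)=\Theta\big((n\log n)^{1/(2h-1)}\big).
\]
\end{thm}

The case $h=2$ is part of Theorem~\ref{thm:KLRS}. For $h\geq3$, we do not determine the order of magnitude at the two ends of this range.

\subsection{Notation}

A \emph{measure} on a finite set $V$ is a nonnegative function $\mu$ on $V$. We write $\mu(f)=\sum_v\mu(v)f(v)$ and $\mu(U)=\mu(1_U)$, and $\mu_U$ denotes the restriction of $\mu$ to $U$, without renormalisation. Let $g$ be a nonnegative function on a product of $r$ probability spaces. For $J\subseteq[r]$, the \emph{marginal} $g_J$ is the function of the coordinates in $J$ obtained by integrating out all other coordinates. We call the number $g_\emptyset$ the \emph{mass} of $g$. Inequalities between functions are pointwise, and logarithms are natural.

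\subsection{Outline}

Section~\ref{sec:prelim} collects auxiliary results. In Section~\ref{sec:main}, we state the container theorem and the inverse theorem, which we prove in Sections~\ref{sec:containers} and~\ref{sec:inverse}. Theorems~\ref{thm:Sidon} and~\ref{thm:Bh} are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Known results}

Besides the inequalities of Markov, Chebyshev, and Chernoff, we use the following four results.

\begin{lemma}[{\cite[Theorem~4.1.1]{Tr}}]\label{lem:matrix}
Let $D_1,\ldots,D_s$ be real $N\times N$ matrices such that $\|\sum_jD_jD_j^T\|$ and $\|\sum_jD_j^TD_j\|$ are at most $v$. If the signs are independent and uniform, then $\Ex\|\sum_j\pm D_j\|\leq\sqrt{2v\log(2N)}$.
\end{lemma}

\begin{lemma}[{Pl\"unnecke--Ruzsa, see~\cite{TaVu}}]\label{lem:PR}
If $A$ and $B$ are nonempty finite subsets of an Abelian group and $|A+B|\leq\lambda|B|$, then $|iA-jA|\leq\lambda^{i+j}|B|$ for all $i,j\geq0$.
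\end{lemma}

\begin{lemma}[{\cite{KlWi,KLRS}}]\label{lem:KW}
Suppose that in a graph on $N$ vertices, every set $U$ of at least $Z$ vertices spans at least $\beta\binom{|U|}{2}$ edges. If $q\leq s$ and $e^{-\beta q}N\leq Z$, then the graph has at most $\binom Nq\binom Z{s-q}$ independent sets of size $s$.
\end{lemma}

\begin{thm}[{\cite{DuLeRo}}]\label{thm:DLR}
Fix $r\geq3$. If an $r$-uniform hypergraph on $N$ vertices has maximum degree at most $D$ and no two of its edges share two vertices, then it has an independent set of size $\Omega(N(\log D/D)^{1/(r-1)})$.
\end{thm}

\subsection{Two lemmas on measures}

The first lemma is the multiplicative weights step familiar from dense model theorems, see, e.g.,~\cite{TrTuVa}.

\begin{lemma}\label{lem:update}
Let $\pi$ and $\mu$ be probability measures on $V$ with $\mu>0$, let $0<\gamma\leq1$, and suppose that $f\colon V\to[0,1]$ satisfies $\pi(f)\leq\mu(f)-\gamma$. Then the probability measure $\mu'$ proportional to $\mu e^{-\gamma f}$ satisfies $\mu'\leq e\mu$ and $\pi(\log\mu')\geq\pi(\log\mu)+\gamma^2/2$.
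\end{lemma}
\begin{proof}
Both assertions follow from $-1\leq\log\mu(e^{-\gamma f})\leq-\gamma\mu(f)+\gamma^2/2$.
\end{proof}

\begin{lemma}\label{lem:accumulate}
Let $\mu$ be a probability measure on $V$. Suppose that for every $U\subseteq V$ with $\mu(U)\geq1-\delta$, there is a nonnegative function $g^U$ supported on $U^r$ that has mass at least $1/R$ and satisfies $g^U_{\{i\}}\leq1$ for all $i$. Then some sum $g$ of at most $2R$ of these functions has mass at least $\delta/r$ and satisfies $g_{\{i\}}\leq2$ for all $i$.
\end{lemma}
\begin{proof}
Start with $g=0$. As long as the set $U=\{v\colon g_{\{i\}}(v)<1\text{ for all }i\}$ has measure at least $1-\delta$, add $g^U$ to $g$. The marginals $g_{\{i\}}$, and hence the mass, never exceed $2$, so there are at most $2R$ steps. At the end, $\delta<\mu(V\setminus U)\leq rg_\emptyset$.
\end{proof}

\section{Main results}\label{sec:main}

Let $H$ be an $r$-uniform hypergraph on a set $V$. An \emph{edge weighting} is a function $g\colon V^r\to[0,\infty)$ that vanishes unless its arguments form an edge of $H$. Our containers will be probability measures on $V$. The following definition is a weighted form of the balanced supersaturation used by Morris and Saxton~\cite{MoSa}.

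\begin{dfn}\label{dfn:rich}
A probability measure $\mu$ on $V$ is \emph{$(K,m,L)$-rich} if some edge weighting $g$ satisfies, with respect to $\mu^r$,
\[
g_\emptyset\geq1/K,\qquad g\leq m^{r-1},\qquad g_J\leq(m/L)^{|J|-1}\quad\text{for all $\emptyset\neq J\subsetneq[r]$}.
\]
\end{dfn}

Informally, a sample of $m$ vertices from a rich measure spans $\Omega(m)$ well-distributed edges, and $L$ measures the room to spare in the intermediate codegrees. For a nonempty set $I$, let $\pi_I$ be the uniform probability measure on $I$.

\begin{thm}\label{thm:containers}
For all $r\geq3$, $K,A\geq1$, and $\eps>0$, there are positive $c$ and $C$ such that the following holds. Let $H$ be an $r$-uniform hypergraph on a set $V$ with $|V|\geq3$, let $m\geq L\geq C(\log|V|)^C$, let $0<\xi\leq L^A/|V|$, and let $\F$ be a family of at most $e^m$ subsets of $V$. Put
\[
s=\big\lceil m(\log L)^{1/(r-1)}\big\rceil\qquad\text{and}\qquad X_\mu=\{v\in V\colon\mu(v)>\xi\}.
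\]
One can assign to every $T\subseteq V$ with $|T|\leq Cs$ a family $\M(T)$ of at most $L^{Cs}$ probability measures on $V$ so that for every nonempty independent set $I$, there are such a set $T\subseteq I$ and a $\mu\in\M(T)$ for which one of the following holds:
\begin{enumerate}[(a)]
\item $\pi_I(X_\mu)\geq c$;
\item $\mu$ is not $(K,m,L)$-rich, $\mu(X_\mu)\leq\eps$, and $\pi_I(F)\geq\mu(F)-\eps$ for all $F\in\F$.
\end{enumerate}
\end{thm}

\begin{remark}
The container theorems of Balogh, Morris, and Samotij~\cite{BaMoSa} and Saxton and Thomason~\cite{SaTh} use about $m$ vertices of $I$ to shrink a container by a constant factor. Iterating them to gain a factor of $L$ therefore uses about $m\log L$ vertices. Theorem~\ref{thm:containers} needs only $O(m(\log L)^{1/(r-1)})$ vertices, although it captures just a constant proportion of $I$.
\end{remark}

For Sidon sets, we must also understand the measures in (b). A typical example is the uniform measure on a union of cosets of a subgroup that form a dense Sidon set in the quotient. The next theorem says that every such measure gives constant weight to a small set with a very short description. In its statement, $H$ is the $4$-uniform hypergraph on $G=\Z_{2n}$ whose edges are the solutions to $x_1-x_2=x_3-x_4$ with distinct entries.

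\begin{thm}\label{thm:inverse}
There are absolute positive constants $K$, $C_0$, and $\delta$ such that the following holds for all large $n$. Let $m=(2n)^{1/3}$ and $\log n\leq L\leq n^{1/C_0}$. There is a family $\F_L$ of at most $\exp(m/L^2)$ subsets of $G$, each of size at most $L^{C_0}m^2$, with this property: If a probability measure $\mu$ on $G$ is not $(K,m,L)$-rich and $\mu(\{x\colon\mu(x)>L/m^2\})\leq\delta$, then $\mu(F)\geq1/200$ for some $F\in\F_L$.
\end{thm}

\section{Proof of Theorem~\ref{thm:containers}}\label{sec:containers}

We start with the uniform measure and keep moving it towards $\pi=\pi_I$ by means of Lemma~\ref{lem:update}. Each step needs a function with a short description that tells $\pi$ from the current measure $\mu$. If $\mu$ is rich, we replace $\mu$ by $\pi$ in one coordinate after another, as in~\cite{BaMoSa,Sc}. For the first $r-2$ coordinates, samples of size about $m/L$ suffice (Section~\ref{sec:replace}). The last two coordinates form a graph, to which we apply the method of Kleitman and Winston~\cite{KlWi}. Defining this graph takes a sample of size about $s$, which we can afford only boundedly many times.

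The main point is thus that one sample can be reused, even though the later measures depend on it (Section~\ref{sec:sample}). To show this, we expose a larger sample first and split it at random afterwards. This is the symmetrisation of Vapnik and Chervonenkis~\cite{VaCh}; the same reversal of the order of exposure is used in~\cite{Sa}.

\subsection{Setup}

Let $\delta=1/(12rK)$, $\kappa=\delta/(2r)$, $\kappa'=\frac\kappa2(1+r2^r)^{-r}$, and $\kappa''=\kappa'/(4r+4)$. Let $\gamma$ be positive and sufficiently small in terms of these constants and $\eps$. Put
\[
R=L^{1/20},\qquad Q=R^{1/(4r)},\qquad t=\lceil m/L\rceil,\qquad t_1=\lceil mR^{-1/r}\rceil.
\]
By taking $C$ large, we may assume that $L$ is large, and $o(1)$ refers to $L\to\infty$. We write `rich' for `$(K,m,L)$-rich'. A \emph{witness} for $\mu$ is a function $f\colon V\to[0,1]$ with $\pi(f)\leq\mu(f)-\gamma$.

\subsection{Replacing $\mu$ by $\pi$}\label{sec:replace}

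For $k\leq r$, let $\J_k$ be the family of nonempty sets $J\subseteq[r]$ with $|J\setminus[k]|\leq1$.

\begin{lemma}\label{lem:replace}
Let $u$ be a positive integer. Suppose that, with respect to $\mu^r$, an edge weighting $g$ has mass at least $\kappa$ and satisfies $g_J\leq u^{|J|-1}$ for all $J\in\J_k$. There is a list of at most $(|V|+1)^{ru}$ functions, not depending on $\pi$, with the following property. If none of them is a witness for $\mu$, then there is an edge weighting $g'\leq g$ that satisfies, with respect to $\pi^k\times\mu^{r-k}$,
\begin{equation}\label{eq:gprime}
g'_\emptyset\geq\kappa'\qquad\text{and}\qquad g'_J\leq(r+1)u^{|J|-1}\quad\text{for all $J\in\J_k$}.
\end{equation}
\end{lemma}
\begin{proof}
Let $z_{i,j}$, for $i\in[k]$ and $j\in[u]$, be independent samples from $\pi$. We construct functions $h^i$ on $[u]^i\times V^{r-i}$, where $[u]$ carries the uniform measure and $V$ carries $\mu$. They will satisfy
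\[
h^i(j_1,\ldots,j_i,x)\leq g(z_{1,j_1},\ldots,z_{i,j_i},x)\quad\text{and}\quad h^i_J\leq(i+1)u^{|J|-1}\text{ for $J\in\J_k$}.
\]
Let $h^0=g$. Given $h^{i-1}$, start with $h^i=0$ and fill in the values $j=1,\ldots,u$ of the $i$th coordinate in turn. At step $j$, call a point \emph{saturated} if for some $J\in\J_k$ with $i\notin J$, the current value of $h^i_J$ at its projection is at least $u^{|J|-1}$. Let $\tilde h$ be $h^{i-1}$ with the values at saturated points replaced by zero. Put $h^i(\ldots,j,\ldots)=\tilde h(\ldots,z_{i,j},\ldots)$.

If $i\in J$, the bound on $h^i_J$ is inherited from $h^{i-1}$. If $i\notin J$, then $J\cup\{i\}\in\J_k$, so one step increases $h^i_J$ by at most $iu^{|J|-1}$. It does so only where $h^i_J<u^{|J|-1}$, so the bound holds again.

Our list consists of all functions $\tilde h_{\{i\}}/r$ that arise from any sequence of vertices in place of the samples. Suppose that none is a witness. For each $J$, the saturated projections have measure at most $h^i_\emptyset/u^{|J|-1}$, so $\tilde h_\emptyset\geq h^{i-1}_\emptyset-r2^rh^i_\emptyset$. Given the past, step $j$ adds an expected mass of $\pi(\tilde h_{\{i\}})/u\geq(\tilde h_\emptyset-r\gamma)/u$. Summing over $j$, we obtain
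\[
(1+r2^r)\,\Ex h^i_\emptyset\geq\Ex h^{i-1}_\emptyset-r\gamma,
\]
and hence $\Ex h^k_\emptyset\geq\kappa'$. Finally, let $j_1,\ldots,j_k\in[u]$ be uniform and independent of everything else, and define
\[
g'(v_1,\ldots,v_k,x)=\Ex\big[h^k(j_1,\ldots,j_k,x)\mid z_{i,j_i}=v_i\text{ for all $i$}\big]
\]
if $v_1,\ldots,v_k\in I$, and $g'=0$ otherwise. Each $g'_J$ is a conditional expectation of $h^k_J$, which gives~\eqref{eq:gprime}.
\end{proof}

\subsection{A common edge weighting}

Different rich measures may come with unrelated edge weightings. We now show that near a given measure, either all of them can be taken below one fixed weighting, or there is an unusually good weighting.

\begin{lemma}\label{lem:common}
For every positive probability measure $\mu_0$ on $V$, one of the following holds, with marginals taken with respect to $\mu_0^r$.
\begin{enumerate}[(i)]
\item Some edge weighting $g$ has mass at least $\kappa$ and $g_J\leq t_1^{|J|-1}$ for all nonempty $J\subseteq[r]$.
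\item There are a set $U$ with $\mu_0(U)\geq1-\delta$ and an edge weighting $g^0$ of mass at most $R$ with
\begin{equation}\label{eq:g0}
g^0\leq m^{r-1}\qquad\text{and}\qquad g^0_J\leq R^2t^{|J|-1}\quad\text{for all $\emptyset\neq J\subsetneq[r]$}.
\end{equation}
Moreover, for every rich $\mu\leq Q\mu_0$ with $\mu(U)\geq1-3\delta$, some $g\leq g^0$ satisfies the hypothesis of Lemma~\ref{lem:replace} for $\mu$ with $k=r-2$ and $u=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $U$ with $\mu_0(U)\geq1-\delta$, take an edge weighting supported on $U^r$ that has maximum mass subject to~\eqref{eq:g0}. Suppose first that all these masses exceed $R$. Divide the weightings by $R^2$, apply Lemma~\ref{lem:accumulate}, and halve the result. We obtain $g$ of mass at least $\kappa$ with $g_{\{i\}}\leq1$, with $g_J\leq Rt^{|J|-1}$ for $1<|J|<r$, and with $g\leq m^{r-1}/R$. As $Rt\leq t_1$, this gives (i).

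Otherwise, some $U$ has a maximiser $g^0$ of mass at most $R$. Let $\mu$ be as in (ii) and let $g$ be as in Definition~\ref{dfn:rich}. Replace $g(x)$ by zero unless $x\in U^r$ and $g^0(x)=m^{r-1}$. The points outside $U^r$ account for mass at most $3r\delta=1/(4K)$. By maximality, an ordered edge $x\in U^r$ with $g^0(x)<m^{r-1}$ attains the bound on $g^0_J$ in~\eqref{eq:g0} for some $J$. The projections that attain it have $\mu_0$-measure at most $R^{-1}t^{1-|J|}$, and hence $\mu$-measure at most $Q^rR^{-1}t^{1-|J|}$. Such points thus account for mass at most $2^rQ^r/R=o(1)$. What is left has mass at least $1/(2K)\geq\kappa$.
\end{proof}

\subsection{One sample for many measures}\label{sec:sample}

From now on, $k=r-2$. For $S\subseteq V$, let $\Gamma_S$ be the set of pairs $(x,y)$ that form an edge together with $k$ elements of $S$. Put $\beta=\kappa's^k/(10m^{r-1})$ and note that $1/\beta=O(s/\log L)$.

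\begin{lemma}\label{lem:sample}
Let $\mu_0$ and $g^0$ be as in Lemma~\ref{lem:common}(ii). One of the following holds.
\begin{enumerate}[(i)]
\item There is a set $X$ with $\mu_0(X)\leq1/Q$ and $\pi(X)>\gamma$. It is determined by $\mu_0$, $g^0$, an integer in $[2ks]$, and $k$ multisets of at most $2s$ elements of $I$.
\item There is an $S\subseteq I$ with $|S|\leq ks$ that has the following property. Suppose that $\mu\leq Q\mu_0$ is a probability measure, that some $g'\leq g^0$ satisfies~\eqref{eq:gprime} with $u=t$, and that $\mu(X),\mu(Y)\leq\kappa''$. Then
\[
\mu^2\big(\{(x,y)\in\Gamma_S\colon x\notin X,\ y\notin Y\}\big)\geq\beta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_{i,j}$, for $i\in[k]$ and $j\in[2s]$, be independent samples from $\pi$. We will accept some of them and reject the others. For $\mathbf j\in[2s]^k$, let
\[
w(\mathbf j,x,y)=g^0(z_{1,j_1},\ldots,z_{k,j_k},x,y)
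\]
if these $k$ samples are all accepted, and $w(\mathbf j,x,y)=0$ otherwise. Marginals of $w$ are taken with respect to the uniform measure on $[2s]$ and $\mu_0$ on $V$.

\medskip\noindent
\textbf{Step 1. Rejecting samples.}
For $\emptyset\neq J\subsetneq[r]$, let
\[
\Phi_J=(2s)^{-2k}\sum_{\mathbf j,\mathbf j'}\int w_{[k]\cup J}(\mathbf j,\cdot)\,w_{[k]\cup J}(\mathbf j',\cdot).
\]
The sum is over the pairs that agree in exactly the coordinates $J\cap[k]$, and the integral is over the coordinates $J\setminus[k]$. If the samples were drawn from $\mu_0$ and all accepted, the expectation of $\Phi_J$ would be at most
\[
s^{-|J\cap[k]|}\int(g^0_J)^2\leq R^3t^{|J|-1}s^{-|J\cap[k]|}=:b_J.
\]
Let $\Phi=\sum_J\Phi_J/b_J$. Extend $\Phi$ to a function of measures $\lambda_{i,j}$ on $V$ by integrating each of its terms against the measures of the samples that occur in that term. An accepted sample then corresponds to a point mass and a rejected one to the zero measure. When all $\lambda_{i,j}$ equal $Q\mu_0$, we have $\Phi\leq2^rQ^{2k}\leq R$.

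Start from there and reveal the samples one at a time. As a function of the next measure $\lambda$, we have $\Phi=a+\lambda(\varphi)$ for a number $a$ and a function $\varphi\geq0$. Let $X=\{v\colon\varphi(v)>Q\mu_0(\varphi)\}$, so that $\mu_0(X)\leq1/Q$. Reject the sample if and only if it lies in $X$. Then $\Phi$ never increases, so at the end
\begin{equation}\label{eq:Phi}
\Phi_J\leq R^4t^{|J|-1}s^{-|J\cap[k]|}\quad\text{for all $\emptyset\neq J\subsetneq[r]$}.
\end{equation}
By symmetry, $X$ depends only on the number of the step and on the multiset of samples accepted so far for each $i$. So either (i) holds, or each sample is rejected with probability at most $\gamma$. Assume the latter.

\medskip\noindent
\textbf{Step 2. Pruning.}
Let $l\in\{r-1,r\}$ and $i\in[k]$. As $t\leq s$, it follows from~\eqref{eq:Phi} that
\begin{gather*}
\int w_{\{l\}}^2=\sum_{J\subseteq[k]}\Phi_{J\cup\{l\}}=O(R^4),\qquad
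\int w_{\{i,l\}}^2=2s\sum_{i\in J\subseteq[k]}\Phi_{J\cup\{l\}}=O(R^4t),\\
\int w(\mathbf j,x,y)\sum_{\mathbf j'\neq\mathbf j}w(\mathbf j',x,y)=(2s)^k\sum_{J\subsetneq[k]}\Phi_{J\cup\{r-1,r\}}=O(R^4ts^k).
\end{gather*}
The last expression is $O(m^{r-1}/R)$. Obtain $w^*$ from $w$ by setting it to zero wherever some $w_{\{l\}}$ exceeds $R^5$, some $w_{\{i,l\}}$ exceeds $R^5t$, or the sum over $\mathbf j'\neq\mathbf j$ exceeds $m^{r-1}$. By Markov's inequality, $w-w^*$ has mass $O(1/R)$. Moreover,
\begin{equation}\label{eq:wstar}
w^*_{\{l\}}\leq R^5,\qquad w^*_{\{i,l\}}\leq R^5t,\qquad\sum_{\mathbf j}w^*(\mathbf j,x,y)\leq2m^{r-1}.
\end{equation}

\medskip\noindent
\textbf{Step 3. Splitting.}
For each $i\in[k]$ and $j\in[s]$, toss a fair coin to colour one of the positions $(i,j)$ and $(i,j+s)$ red and the other blue. The red and the blue samples form two independent families of independent samples from $\pi$. For $0\leq i\leq k$, let $M^i(x,y)=s^{-k}\sum_{\mathbf j}w^*(\mathbf j,x,y)$, where we sum over those $\mathbf j$ whose first $i$ positions are red and whose other positions are blue. We regard $M^i$ as the kernel of an operator on $L^2(\mu_0)$.

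Fix $i\in[k]$ and condition on the samples and on all coins except those for $i$. Then $M^i-M^{i-1}=\sum_{j\leq s}\pm(M_j-M_{j+s})$ with independent signs, where $M_j$ collects the terms with $j_i=j$. By~\eqref{eq:wstar}, the row and column integrals of each $M_j$ are $O(R^5t/s)$, and those of $\sum_jM_j$ are $O(R^5)$. The norm of a symmetric kernel is at most its largest absolute row integral, so Lemma~\ref{lem:matrix} applies with $v=O(R^{10}t/s)=O(L^{-1/2})$. Summing over $i$, we see that with probability $1-o(1)$,
\begin{equation}\label{eq:norm}
\|M^k-M^0\|\leq1/R.
\end{equation}

\medskip\noindent
\textbf{Step 4. Comparing the two halves.}
Let $S$ be the set of red samples, and suppose that the property in (ii) fails for every outcome. Choose a counterexample $(\mu,g',X,Y)$ as a function of $S$; it is then independent of the blue samples. Let $g''$ be the restriction of $g'$ to $x\notin X$ and $y\notin Y$. By~\eqref{eq:gprime}, its mass is at least $\kappa'/2$.

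Condition on the red samples. Let $Z$ be the average of $g''_{[k]}$ over the $s^k$ blue tuples, and let $Z_{i,j}$ be the average over those that use the blue position $(i,j)$. By~\eqref{eq:gprime}, we have $\int(g''_J)^2=O(t^{|J|-1})$ for all nonempty $J\subseteq[k]$. Hence
\[
\Ex Z\geq\kappa'/2,\qquad\operatorname{Var}Z=O(1/s),\qquad\Ex Z_{i,j}^2=O(1).
\]
Now remove the conditioning. By the Cauchy--Schwarz inequality, the tuples that contain a rejected sample contribute $O(\sqrt\gamma)$ to $Z$ in expectation, where the constant depends only on $r$. So with probability at least $1/2$, the other tuples contribute at least $\kappa'/4$.

Suppose that this event and~\eqref{eq:norm} both occur, and let $B=(V\setminus X)\times(V\setminus Y)$. As $g''\leq g^0$ and $\mu\leq Q\mu_0$, the integral of $M^0$ over $B$ with respect to $\mu^2$ is at least $\kappa'/4-O(Q^2/R)$. By~\eqref{eq:norm}, that of $M^k$ is then at least $\kappa'/5$. But $M^k$ is supported on $\Gamma_S$, and $M^k\leq2m^{r-1}/s^k$ by~\eqref{eq:wstar}. Thus $\mu^2(\Gamma_S\cap B)\geq\beta$, a contradiction.
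\end{proof}

\subsection{Deducing Theorem~\ref{thm:containers} from the lemmas}

Fix in advance, for every measure $\mu_0$ and every $\mu$, one choice of the objects in Lemma~\ref{lem:common}. We start with the uniform measure and proceed in rounds. A \emph{small update} is an application of Lemma~\ref{lem:update} to a witness. A round that starts with the measure $\mu_0$ follows the first of these rules that applies.

\begin{enumerate}[(1)]
\item Suppose that Lemma~\ref{lem:common}(i) holds. Apply Lemma~\ref{lem:replace} to all $r$ coordinates, with $u=t_1$. Since $I$ is independent, every edge weighting has mass zero with respect to $\pi^r$, so the list contains a witness. Make one small update.
\item Otherwise, we have $U$ and $g^0$. If $1_U$ is a witness for $\mu_0$, make one small update.
\item If Lemma~\ref{lem:sample}(i) holds, make a \emph{large update}: pass to the probability measure proportional to $\mu_0(1+Q1_X)$. This multiplies the measure by at most $1+Q$ and increases $\pi(\log\mu)$ by at least $\gamma\log Q-\log2$.
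\item Otherwise, take $S$ from Lemma~\ref{lem:sample}(ii) and make $\lfloor\log Q\rfloor$ small updates as described below, unless the process halts.
\end{enumerate}

During a round of type (4), we have $\mu\leq Q\mu_0$ and $\pi(U)\geq1-\delta-\gamma$. If the indicator of $V\setminus U$, of $X_\mu$, or of a member of $\F$ is a witness for $\mu$, we use it. If there is no such witness and $\mu$ is not rich, we halt. In the remaining case, $\mu$ is rich and $\mu(U)\geq1-3\delta$, so Lemma~\ref{lem:common}(ii) lets us apply Lemma~\ref{lem:replace}. If its list contains a witness, we use that.

If it does not, there is a $g'\leq g^0$ satisfying~\eqref{eq:gprime}. Write $N(x)=\{y\colon(x,y)\in\Gamma_S\}$ and start with $Y=\emptyset$. While some $x\in I$ has $\mu(N(x)\setminus Y)\geq\beta/2$, select it and add $N(x)$ to $Y$. At most $2/\beta$ vertices are selected. At the end, put $X=\{x\colon\mu(N(x)\setminus Y)\geq\beta/2\}$. Both $X$ and $Y$ are disjoint from $I$, and $\mu(X\cup Y)>\kappa''\geq\gamma$ by the choice of $S$. Hence $1_{X\cup Y}$ is a witness, and we use it.

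Give a small update weight $1$ and a large update weight $\log Q$. Let $c=\gamma^2/8$. If the process halts and (a) fails, then $\mu(X_\mu)\leq c+\gamma\leq\eps$, so (b) holds. Otherwise, we stop after the first round at whose end the total weight $\omega$ is at least $4A\gamma^{-2}\log L$. The function $\psi=\log(|V|\mu)$ then satisfies $\psi\leq2\omega$ and $\pi(\psi)\geq\gamma^2\omega/2$. It follows that $\psi>\gamma^2\omega/4\geq A\log L$ on a set of $\pi$-measure at least $c$, which gives (a).

It remains to count. There are $O(\log L)$ updates and $O(1)$ rounds of types (3) and (4). Let $T\subseteq I$ consist of the elements of the multisets in (3), the sets $S$, and the selected vertices. As $1/\beta=O(s/\log L)$, we have $|T|=O(s)$. Given $T$, each set $S$ and each update can be specified in at most
\[
e^{O(s)}+|\F|+2(|V|+1)^{rt_1}=e^{O(s)}
\]
ways, where we used $L\geq(\log|V|)^C$. So $L^{O(s)}$ measures can arise from $T$, and we let them form $\M(T)$. \qed

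\section{Proof of Theorem~\ref{thm:inverse}}\label{sec:inverse}

We first show that almost all solutions seen by $\mu$ involve one of very few popular differences or sums. This forces a constant part of $\mu$ to split into roughly $m$ pieces,  each of which is dense in a translate of one set of small doubling. Convolutions of such pieces depend only on their large Fourier coefficients, so a piece can be described very briefly. A sparse random selection of the pieces then defines a weighted graph in which $\mu$ is sparse and every large set is dense. The containers of this graph form $\F_L$.

\subsection{Setup}

Let $\delta=10^{-12}$ and $K=8/\delta$, and recall that $|G|=m^3$. We write $a\lesssim b$ if $a\leq L^{O(1)}b$ with an absolute exponent. The constant $C_0$ is chosen last, so every power of $L$ that appears below is much smaller than $\sqrt m$.

Let $\mu$ be as in the theorem and let $U_0=\{x\colon0<\mu(x)\leq L/m^2\}$. A \emph{solution} is a quadruple in $G^4$ with $x_1-x_2=x_3-x_4$. Write $\check\nu(x)=\nu(-x)$. For $U\subseteq U_0$, the functions $d_U=\mu_U*\check\mu_U$ and $\sigma_U=\mu_U*\mu_U$ are at most $L/m^2$. Let
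\[
P(U)=\big\{a\in G\colon\max\{d_U(a),\sigma_U(a)\}\geq1/(Lm^2)\big\}.
\]
A solution is \emph{$U$-generic} if none of $x_1-x_2$, $x_3-x_1$, and $x_1+x_4$ lies in $P(U)$.

\subsection{Popular differences and generic solutions}

\begin{claim}\label{cl:popular}
There is a $U_1\subseteq U_0$ with $\mu(U_1)\geq1-2\delta$ and $|P(U_1)|\leq L^5m$.
\end{claim}
\begin{proof}
Suppose not, and take any $U\subseteq U_0$ with $\mu(U)\geq1-2\delta$. One of $d_U$ and $\sigma_U$ is at least $1/(Lm^2)$ on a set $B$ with $|B|\geq L^5m/2$. We assume that it is $d_U$; the other case is identical. Let $M=\sum_{a\in B}d_U(a)\geq|B|/(Lm^2)$. Give weight $g=1/(Md_U(a))$ to each solution in $U^4$ with $x_1-x_2=a\in B$. Then
\[
g_\emptyset=1,\qquad g\leq\frac{2m^3}{L^3},\qquad g_{\{i\}}\leq\frac{|B|L}{m^2M}\leq L^2.
\]
Any three entries of a solution determine the fourth, so $g_J\leq2m/L^2$ when $|J|\in\{2,3\}$. In particular, solutions with a repeated entry carry mass $o(1)$, and we discard them. Apply Lemma~\ref{lem:accumulate} to the functions $g/L^2$, with $R=2L^2$, and halve the result. The weighting obtained shows that $\mu$ is $(K,m,L)$-rich, a contradiction.
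\end{proof}

\begin{claim}\label{cl:generic}
Every $Z\subseteq U_0$ has a subset $Z'$ with $\mu(Z\setminus Z')\leq\delta$ such that the $Z$-generic solutions with entries in $Z'$ have $\mu^4$-measure at most $\delta/m^3$.
\end{claim}
\begin{proof}
Consider weightings $g\leq m^3$ of the $Z$-generic solutions with distinct entries in $Z$ that satisfy $g_{\{i\}}\leq1$ for all $i$, and take one of maximum mass. By genericity, $g_J\leq m/L$ when $|J|=2$. When $|J|=3$, we have $g_J\leq Lm\leq(m/L)^2$. As $\mu$ is not rich, $g_\emptyset<1/K$.

Let $Z'$ be the set of points of $Z$ at which all $g_{\{i\}}$ are less than $1$. Then $\mu(Z\setminus Z')\leq4/K$. By maximality, $g=m^3$ on all $Z$-generic solutions with distinct entries in $Z'$. Those with a repeated entry have measure $O(m^{-4})$, and the claim follows.
\end{proof}

Let $P=P(U_1)$, and let $U$ be the subset of $U_1$ given by Claim~\ref{cl:generic}. Counting generic and other solutions separately, we obtain
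\begin{equation}\label{eq:energy}
\sum_ad_U(a)^2\leq\delta m^{-3}+3|P|L^2m^{-4}\leq L^8m^{-3}.
\end{equation}

\subsection{Splitting the measure into pieces}

Put $w=1/(L^{11}m)$. The following argument is a relative of the proof of the Balog--Szemer\'edi--Gowers theorem, see~\cite{TaVu}. Here we need to retain a constant proportion of $\mu$.

\begin{claim}\label{cl:pieces}
There are a symmetric set $Q\ni0$ with $m\lesssim|Q|$ and $|16Q|\lesssim m$, points $v_1,\ldots,v_\ell$, and disjoint sets $Z_i\subseteq U\cap(v_i+Q)$ such that $w\leq\mu(Z_i)\leq2w$ for all $i$ and $\sum_i\mu(Z_i)\geq1/20$.
\end{claim}
\begin{proof}
Draw $x_1$ and $x_2$ independently from $\bar\mu=\mu_U/\mu(U)$. Let $(x_3,x_4)$ be a conditionally independent copy of $(x_1,x_2)$ given their difference. With probability at least $5/6$, we have $d_U(x_1-x_2)\geq1/(8m^3)$. On this event, the law of our solution is at most $10m^3\mu^4$, so the generic solutions account for probability at most $10\delta$. Also, $x_1-x_2\in P$ with probability $o(1)$.

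Hence we can choose either $\chi=1$ and $q=x_3-x_1$, or $\chi=-1$ and $q=x_1+x_4$, so that the event
\[
\cE=\{d_U(x_1-x_2)\geq1/(8m^3)\text{ and }q\in P\}
\]
has probability at least $1/3$. In both cases, $q+\chi x_1$ and $q+\chi x_2$ are $x_3$ and $x_4$ in a fixed order, and
\begin{equation}\label{eq:law}
\Pr\big(\cE,\ (x_1,x_2,q)=(x,y,a)\big)\leq10m^3\mu(x)\mu(y)\mu_U(a+\chi x)\mu_U(a+\chi y).
\end{equation}
Let $b=m/L^3$ and $\tau=m^2/L^{17}$, and define
\begin{gather*}
W=\{x\in U\colon\mu(x)\geq L^{-7}m^{-2}\},\qquad D=\{a\colon|W\cap(W+a)|\geq\tau\},\\
P_x=\{a\in P\colon a+\chi x\in W\},\qquad B_x=\big\{a\in P_x\colon|\{a'\in P_x\colon a-a'\notin D\}|\leq b/4\big\}.
\end{gather*}
By~\eqref{eq:energy}, we have $|D|\lesssim m$. Write $x\sim y$ if $B_x$, $B_y$, and $P_x\cap P_y$ all have at least $b$ elements.

There are at most $|P|^2\tau$ triples $(x,a,a')$ with $a,a'\in P_x$ and $a-a'\notin D$. So there are at most $4|P|^2\tau/b\leq4m^3/L^4$ pairs $(x,a)$ with $a\in P_x\setminus B_x$. By~\eqref{eq:law}, each of the following now occurs together with $\cE$ with probability $O(1/L)$:
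\begin{itemize}
\item $q\notin P_{x_1}\cap P_{x_2}$;
\item $q\in P_{x_i}\setminus B_{x_i}$ for some $i\in\{1,2\}$;
\item $q$ lies in one of $B_{x_1}$, $B_{x_2}$, and $P_{x_1}\cap P_{x_2}$, and that set has fewer than $b$ elements.
\end{itemize}
Thus $\Pr(q\in B_{x_1},\ x_1\sim x_2)\geq1/4$. If $y$ is a fresh sample from $\bar\mu$, then conditioning on $x_1$ and using the Cauchy--Schwarz inequality gives $\Pr(q\in B_{x_1},\ x_1\sim y)\geq1/16$. Fix a value of $y$ for which this holds, and let $Q_0=\bigcup_{x\sim y}B_x$.

If $x\sim y$, then every element of $B_x-B_y$ is a difference of two elements of $D$ in at least $b/2$ ways, as we see by subtracting elements of $P_x\cap P_y$ from both terms. Hence $|Q_0-B_y|\leq2|D|^2/b\lesssim|B_y|\lesssim m$. Let $Q_1=Q_0-Q_0$ and $Q=2Q_1$. Then $|Q|\geq b$, and $|16Q|\lesssim m$ by Lemma~\ref{lem:PR}.

The point $z=q+\chi x_1$ has law $\bar\mu$. With probability at least $1/16$, the set $z+Q_1$ contains $B_{x_1}+\chi x_1$, which consists of at least $b$ points of $W$. So the set $Y$ of all $z\in U$ with $\mu(z+Q_1)\geq1/(L^{10}m)$ has $\mu(Y)\geq1/17$. By considering a maximal disjoint family of sets $z+Q_1$ with $z\in Y$, we can partition $Y$ into at most $L^{10}m$ parts, each inside a translate of $Q$. Cut each part into pieces of measure between $w$ and $2w$, and discard a remainder of measure less than $w$. We lose at most $1/L$ in total.
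\end{proof}

Let $Z=\bigcup_iZ_i$, let $Z'$ be its subset given by Claim~\ref{cl:generic}, and let $\mu_i$ be the restriction of $\mu$ to $Z_i\cap Z'$. Note that $m\leq\ell\leq1/w$. We claim that for some $\Lambda=L^{C_1}\geq L^{11}$, with $C_1$ absolute, we have $|16Q|\leq\Lambda m$ and the following statements hold.
\begin{enumerate}[(P1)]
\item At most $\Lambda m^2$ quadruples $(i,j,k,l)$ satisfy $v_i-v_j-v_k+v_l\in12Q$.
\item No translate of $12Q$ contains $v_i$ for more than $\Lambda$ indices $i$.
\item There are sets $Y_1$ and $Y_2$ of size at most $\Lambda\sqrt m$ with $Q\subseteq Y_1+Y_2\subseteq3Q$.
\end{enumerate}
For (P1), each such quadruple contributes at least $w^4$ to the measure of $\{x\in U^4\colon x_1-x_2-x_3+x_4\in16Q\}$. This measure is at most $|16Q|\sum_ad_U(a)^2\lesssim m^{-2}$. For (P2), the corresponding pieces lie in a translate of $13Q$, so their total measure is $\lesssim1/m$. For (P3), take independent random subsets $Y_1\subseteq2Q$ and $Y_2\subseteq Q$ of density $(3\log n/|Q|)^{1/2}$. Each element of $Q$ has $|Q|$ representations in $2Q+Q$, so it is missed with probability at most $n^{-3}$.

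\subsection{A kernel with a short description}

For a function $A$ on $G$ and a measure $\rho$, write $A[\rho]=\sum_{x,y}A(x-y)\rho(x)\rho(y)$. Let $\alpha=10^{-5}$ and $\xi=1/(\Lambda^{12}m^2)$.

\begin{claim}\label{cl:kernel}
There is a family of at most $\exp(m/\Lambda)$ functions, not depending on $\mu$, that contains an even function $A\colon G\to[0,7m/\Lambda]$ with the following properties:
\begin{enumerate}[(i)]
\item $A[\mu_{Z^*}]\leq3\delta$ for some set $Z^*$ with $\mu(Z^*)\geq1/25$;
\item $A[\rho]\geq\alpha$ for every measure $\rho\leq\xi$ with $1/4\leq\rho(G)\leq1$.
\end{enumerate}
\end{claim}
\begin{proof}
Consider the measures on $Y_1+Y_2$ that are bounded by $L/m^2$ and have total weight at most $2w$. Let the distance between two measures be the largest modulus of a Fourier coefficient of their difference. By random sampling and Chernoff's inequality, each of these measures is within $w/(2\Lambda^4)$ of $2w/u$ times a sum of at most $u$ point masses, where $u=O(\Lambda^8\log n)$. So the class contains a $w\Lambda^{-4}$-net of size $\exp(O(\Lambda^8\log^2n))$. Fix one such net for each pair $(Y_1,Y_2)$. Let $\tilde\mu_i$ be a translate by $v_i$ of a member of the net that is within $w\Lambda^{-4}$ of $\mu_i$.

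Let $k_{ij}(a)=\sum_x\mu_i(x+a)\mu_j(x)$, and define $\tilde k_{ij}$ in the same way from $\tilde\mu_i$ and $\tilde\mu_j$. Both functions are supported on $v_i-v_j+6Q$ and bounded by $2wL/m^2\leq m^{-3}$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:L1}
\|\tilde k_{ij}-k_{ij}\|_1\leq(\Lambda m)^{1/2}\cdot2w\Lambda^{-4}\cdot m^{-3/2}\leq\Lambda^{-3}m^{-2}.
\end{equation}

Let $E_{ij}$ be the number of pairs $(k,l)$ with $v_k-v_l\in v_i-v_j+12Q$, and let $E'_{ij}$ be the number with $v_k+v_l\in v_i+v_j+12Q$. Then $d_Z\leq E_{ij}m^{-3}$ on $v_i-v_j+6Q$ and $\sigma_Z\leq E'_{ij}m^{-3}$ on $v_i+v_j+6Q$. By~\eqref{eq:L1} and (P1),
\begin{equation}\label{eq:error}
m^3\sum_{i,j}\sum_a|\tilde k_{ij}(a)-k_{ij}(a)|\,d_Z(a)\leq\Lambda^{-2}.
\end{equation}
Call a pair $(i,j)$ \emph{bad} if $i=j$ or if one of $Z_i-Z_j$, $Z_j-Z_i$, and $Z_i+Z_j$ meets $P(Z)$. If $i\neq j$ and $(i,j)$ is bad, then there are at least $m/L$ pairs $(k,l)$ with $\pm v_i\pm v_j\pm v_k\pm v_l\in4Q$ for some choice of signs. The proof of (P1) applies to every choice of signs, since $\|d_U\|_2=\|\sigma_U\|_2$. So there are at most $\Lambda^2m$ bad pairs.

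Let $J_0$ contain each element of $[\ell]$ independently with probability $\theta=\Lambda^{-11}$. Let $J$ be the set of $i\in J_0$ that form a bad pair with no other element of $J_0$. Let $Z^*$ be the union of the sets $Z_k\cap Z'$ over all $k$ that form a bad pair with no element of $J_0$. Define
\[
A=m^3\theta^{-2}\sum_{i,j\in J,\ i\neq j}\tilde k_{ij}.
\]
Both $\mu(Z'\setminus Z^*)$ and $\theta^{-1}\sum_{i\in J_0\setminus J}\mu_i(G)$ have expectation at most $2w\theta\Lambda^2m=o(1)$. Together with Chernoff's inequality, this shows that with probability $1-o(1)$,
\begin{equation}\label{eq:J}
|J|\leq2\theta/w,\qquad\mu(Z^*)\geq\frac1{25},\qquad\theta^{-1}\sum_{i\in J}\tilde\mu_i(G)\geq\frac1{30}.
\end{equation}

Next, we bound $A$. For $a\in G$, consider the pairs $(i,j)$ with $i\neq j$ that are not bad and satisfy $a\in v_i-v_j+6Q$. We shall make sure that there are at most $m/\Lambda$ of them by also declaring bad every pair $(i,j)$ with $E_{ij}\geq m/\Lambda$. By (P1), this adds at most $\Lambda^2m$ bad pairs, which does not affect the estimates above. By (P2), each index lies in at most $2\Lambda$ of the pairs for $a$, so they split into $4\Lambda$ matchings. Applying Chernoff's inequality to each matching, we see that with probability $1-o(1)$, for every $a$, at most $6\theta^2m/\Lambda+4\Lambda\log^2n$ of these pairs lie in $J_0$. In that case, $A\leq7m/\Lambda$.

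If $i,j\in J$ are distinct, then every solution with $x_1\in Z_i$, $x_2\in Z_j$, and $x_3,x_4\in Z^*$ is $Z$-generic. By Claim~\ref{cl:generic} and~\eqref{eq:error}, the expectation of $A[\mu_{Z^*}]$ is therefore at most $\delta+\Lambda^{-2}$. So we can fix an outcome for which~\eqref{eq:J} holds, $A\leq7m/\Lambda$, and $A[\mu_{Z^*}]\leq3\delta$. This gives (i).

For (ii), expand the square to obtain
\[
A[\rho]=m^3\theta^{-2}\bigg(\Big\|\sum_{i\in J}\tilde\mu_i*\rho\Big\|_2^2-\sum_{i\in J}\|\tilde\mu_i*\rho\|_2^2\bigg)
\geq\frac{\rho(G)^2}{900}-m^3\theta^{-2}\cdot\frac{2\theta}w\cdot4w^2\xi.
\]
The last term is at most $8/\Lambda$, so $A[\rho]\geq\alpha$.

Finally, $A$ is determined by $Y_1$, $Y_2$, and at most $2m/\Lambda^{10}$ pairs consisting of a point and a member of the net. There are at most $\exp(m/\Lambda)$ choices for these.
\end{proof}

\subsection{Containers for the kernel}

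Let $\nu=\mu_{Z^*}/\mu(Z^*)$, let $f=A*\nu$, and let $\eta=\alpha/32$. Then $\nu(f)\leq2000\delta$. By Chernoff's inequality, there is an empirical measure $\nu'$ of $O(m\log n/\Lambda)$ samples from $\nu$ such that the set $X=\{x\colon A*\nu'(x)\geq\eta\}$ satisfies
\[
\{f\geq2\eta\}\subseteq X\subseteq\{f\geq\eta/2\}.
\]
In particular, $\nu(X)\leq4000\delta/\eta\leq1/8$.

Start with the uniform probability measure $\rho$ on $G$. At each step, let
\[
F=\{x\colon\rho(x)>\xi\}\qquad\text{and}\qquad Y=\{x\colon A*\rho_{G\setminus X}(x)\geq\alpha/2\},
\]
and stop if $\nu(F)\geq1/8$. As $\nu(A*\rho_{G\setminus X})=\rho_{G\setminus X}(f)\leq2\eta$, we have $\nu(Y)\leq1/8$. The restriction $\rho'$ of $\rho$ to the complement of $F\cup X\cup Y$ satisfies $\rho'\leq\xi$ and $A[\rho']\leq\alpha/2$. By Claim~\ref{cl:kernel}(ii), its total weight is less than $1/4$, so one of $F$, $X$, and $Y$ has $\rho$-measure at least $1/4$. Unless we have stopped, this set has $\nu$-measure at most $1/8$, and we update $\rho$ by Lemma~\ref{lem:update} with $\gamma=1/8$.

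The quantity $\nu(\log\rho)$ starts at $-\log|G|$ and is never positive, so we stop after $O(\log n)$ steps. The final set $F$ satisfies $\mu(F)\geq1/200$ and $|F|\leq\Lambda^{12}m^2$. It is determined by $A$, the samples, and $O(\log n)$ choices among three options. Thus there are at most $\exp(O(m\log^2n/\Lambda))\leq\exp(m/L^2)$ such sets, and we let them form $\F_L$. \qed

\section{Proofs of the new results}\label{sec:proofs}

For Sidon sets, we apply Theorems~\ref{thm:containers} and~\ref{thm:inverse} alternately. Each container that is expensive to describe is either too small to matter or can be exchanged for a cheap one. Once the containers have size $n^{2/3}(\log n)^{O(1)}$, the following variant of the enumeration in~\cite{KLRS} finishes the proof.

\begin{lemma}\label{lem:count}
There is an absolute constant $C_2$ such that the following holds for every fixed $D$ and all large $n$. If $F\subseteq[n]$ has at most $n^{2/3}(\log n)^D$ elements and $t$ is a power of two with $(n\log n)^{1/3}\leq t\leq n^{1/3}\log^2n$, then $F$ has at most $(C_2n/t^2)^t$ Sidon subsets of size $t$.
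\end{lemma}
\begin{proof}
Let $s_0$ be a power of two within a factor of two of $t/(\log n)^{1/10}$. We choose $s_0$ elements, in at most $\binom{|F|}{s_0}\leq(n/t^2)^{s_0}e^t$ ways, and then keep doubling the set.

Suppose that a Sidon set $S$ of size $s\geq s_0$ has been chosen. Join distinct $x,y\in F$ if $x-y\in S-S$. The next $s$ elements form an independent set in this graph. For $U\subseteq F$, the Cauchy--Schwarz inequality gives at least $|U|^2s^2/(2n)-|U|s$ solutions to $x+a=y+b$ with distinct $x,y\in U$ and $a,b\in S$. Since $S$ is a Sidon set, $(x,y)$ determines $(a,b)$. So Lemma~\ref{lem:KW} applies with $Z=\lceil4n/s\rceil$, $\beta=s^2/(4n)$, and $q=\lceil s/\sqrt{\log n}\rceil$; note that $\beta q=\Omega((\log n)^{1/5})$. The number of extensions is thus at most
\[
\binom{|F|}q\binom Z{s-q}\leq\Big(\frac n{t^2}\Big)^s\Big(\frac{O(t)}s\Big)^{2s}.
\]
Multiplying these bounds over $s=s_0,2s_0,\ldots,t/2$ proves the lemma.
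\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sidon}]
By Theorem~\ref{thm:KLRS}, we may assume that $n^{-1/2}\leq p\leq n^{-1/3}\log^3n$. The lower bound follows from~\eqref{eq:KSS} and, by monotonicity, from Theorem~\ref{thm:KLRS} at $p=n^{-1/2}$.

For the upper bound, identify $[n]$ with a subset of $G$, so that its Sidon subsets are independent in $H$. Let $K$, $C_0$, $\delta$, and $m$ be as in Theorem~\ref{thm:inverse}. Put $\vartheta=400^{-3}$ and $A=C_0/\vartheta+1$. Let $c$ and $C$ be given by Theorem~\ref{thm:containers} with $r=4$ and $\eps=\min\{\delta,1/400\}$. Define $L_1=n^{1/C_0}$ and $L_{j+1}=L_j^\vartheta$, and let $j^*$ be the last index with $L_{j^*}\geq(\log n)^{C+10}$. Write $\F_0=\{G\}$ and $\F_j=\F_{L_j}$. Every member of $\F_{j-1}$ has at most $L_j^{A-1}m^2$ elements.

We claim that for a large absolute constant $C'$, a.a.s.\ the following holds for all $j\in[j^*]$ and $F\in\F_{j-1}$:
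\begin{quote}
Every Sidon set $I\subseteq F\cap[n]_p$ with $|I|\geq C'm(\log L_j)^{1/3}$ has at least $|I|/400$ elements in some member of $\F_j$.
\end{quote}
To see this, apply Theorem~\ref{thm:containers} to $H[F]$ with $L=L_j$, with $\xi=L/m^2$, and with the traces of $\F_j$ on $F$. If (b) holds for $I$, then the assertion follows from Theorem~\ref{thm:inverse}. If (a) holds, then $[n]_p$ contains $T$ and at least $u=\lceil cC's/2\rceil$ further elements of $X_\mu$. Now $|X_\mu|\leq m^2/L$, and $epm\leq L^{1/2}$. So the probability that this happens for some $F$, $T$, and $\mu$ is at most
\[
|\F_{j-1}|\cdot\sum_{i\leq Cs}\frac{(pL^{A-1}m^2)^i}{i!}\cdot L^{Cs}\Big(\frac{epm^2}{Lu}\Big)^u\leq e^mL^{(A+1)Cs-u/2}\leq e^{-m}.
\]
As $j^*=O(\log\log n)$, this proves our claim.

Assume that its conclusion holds. Since $(\log L_{j+1})^{1/3}=(\log L_j)^{1/3}/400$, we can apply it for $j=1,\ldots,j^*$ in succession. Since $400^{j^*}\leq\log n$, every Sidon set $I\subseteq[n]_p$ with $|I|\geq C'm(\log n)^{1/3}$ has at least $|I|/\log n$ elements in a member of $\F_{j^*}$.

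Let $t$ be the smallest power of two exceeding $C''((n\log n)^{1/3}+(np)^{1/2})$, where $C''$ is a large constant. Suppose that $[n]_p$ contains a Sidon set of size $2t$. Applying the previous paragraph repeatedly to its uncovered part, we cover $t$ of its elements by a union of $\lceil\log n\rceil$ members of $\F_{j^*}$. There are at most $e^m$ such unions, and each has $n^{2/3}(\log n)^{O(1)}$ elements. By Lemma~\ref{lem:count}, the probability that $[n]_p$ contains a Sidon set of size $t$ inside one of them is at most $e^m(C_2np/t^2)^t=o(1)$.
\end{proof}

For $B_h$-sets, we only need to know that all well-spread measures are rich. Let $H$ now be the $2h$-uniform hypergraph on $[n]$ whose edges are the solutions to $x_1+\ldots+x_h=y_1+\ldots+y_h$ with distinct entries, and let $m=n^{1/(2h-1)}$.

\begin{lemma}\label{lem:Bh}
For all $h\geq2$ and $0<\eps<1$, there is a $K$ such that for all large $n$, every probability measure $\mu$ on $[n]$ with $\mu(\{x\colon\mu(x)>m^{-h-\eps}\})\leq1/2$ is $(K,m,m^{\eps/h^2})$-rich.
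\end{lemma}
\begin{proof}
By restricting and renormalising $\mu$, which costs a factor of $4^h$ in $K$, we may assume that $\mu\leq2m^{-h-\eps}$. Let $x_1,x_2,\ldots$ be independent samples from $\mu$ and let $p_i$ be the law of the sum of $i$ of them. For a nonempty set $B$ of indices, put $\phi(B)=-\log_mp_{|B|}(\sum_{i\in B}x_i)$. Let $\eta$ be small in terms of $h$ and $\eps$.

Colour each set $B$ of at most $h$ indices by $\lfloor\min\{\phi(B),2h\}/\eta\rfloor$. By Ramsey's theorem, among boundedly many indices there are $h$ whose subsets of equal size all have the same colour. By symmetry, the set $[h]$ has this property with probability at least some constant $2c>0$. With probability at least $1-c/2-o(1)$, we have $p_h(x_1+\ldots+x_h)\geq c/(2hn)$ and $\phi(B)<2h$ for all $B\subseteq[h]$.

Next, we need a pointwise form of the submodularity of the entropy of sums. For $2\leq i<h$, let $z=x_2+\ldots+x_i$. Summing first over $x_1$ and $x_{i+1}$ with the total $x_1+z+x_{i+1}$ fixed, we find that
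\[
\Ex\,\frac{p_i(x_1+z)\,p_i(z+x_{i+1})}{p_{i-1}(z)\,p_{i+1}(x_1+z+x_{i+1})}\leq1.
\]
So with probability $1-o(1)$, all these ratios are at most $m^\eta$. Call $(x_1,\ldots,x_h)$ \emph{good} if it has all the above properties; this has probability at least $c$.

For a good tuple, the numbers $e_i=\phi([i])$ satisfy $e_{i+1}-e_i\leq e_i-e_{i-1}+3\eta$ for $2\leq i<h$, and $e_h-e_1\leq h-1-\eps+o(1)$. It follows that for every $B\subseteq[h]$ with $1\leq|B|<h$,
\begin{equation}\label{eq:concave}
\phi([h])-\phi([h]\setminus B)\leq\frac{|B|}{h-1}(e_h-e_1)+O(h^2\eta)\leq|B|-\frac\eps h.
\end{equation}

Let $g(x,y)=1/p_h(\sum_ix_i)$ if $x$ and $y$ are good tuples with the same sum, and $g(x,y)=0$ otherwise. Then $g\leq2hn/c$, and $g$ has mass at least $c^2$ by the Cauchy--Schwarz inequality. Suppose that $J\subsetneq[2h]$ has $a$ coordinates on one side and at least $a$ on the other. Integrate out the remaining coordinates on the first side. If $a=0$, this gives $g_J\leq1$. If $a\geq1$, then~\eqref{eq:concave} gives
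\[
g_J\leq m^{a-\eps/h}\leq(m^{1-\eps/h^2})^{|J|-1}.
\]
In particular, $g_J\leq m$ when $|J|=2$, so tuples with a repeated entry carry mass $o(1)$. Discarding them and multiplying $g$ by $c/(2h)$ yields the required weighting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bh}]
We may assume that $\eps<1$. Apply Theorem~\ref{thm:containers} with $r=2h$, $L=m^{\eps/h^2}$, $\xi=m^{-h-\eps}$, and $\F=\emptyset$, with $1/2$ in the role of $\eps$, and with $A$ so large that $L^A\geq n$. By Lemma~\ref{lem:Bh}, (b) cannot hold. So there are $n^{O(s)}$ sets $X$ of size at most $m^{h+\eps}$ such that every $B_h$-set $I\subseteq[n]$ has at least $c|I|$ elements in one of them. Here $s=\Theta((n\log n)^{1/(2h-1)})$ and $p|X|\leq mn^{-\eps/2}$. For $u\geq em$, the probability that a given $X$ contains $u$ elements of $[n]_p$ is at most $n^{-\eps u/2}$. Taking $u$ to be a large multiple of $s$ proves the upper bound.

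The lower bound is a standard application of Theorem~\ref{thm:DLR}. By monotonicity, we may assume that $np=m^{1+\eta}$, where $\eta=\min\{\eps,1/(8h)\}$. After cancelling common terms, a violation of the $B_h$ property is either an edge of $H$ or a solution to one of boundedly many linear equations in at most $2h-1$ variables. The expected number of the latter in $[n]_p$ is $O((np)^{2h-1}/n)=O(\sqrt m)$. The expected number of pairs of edges that share at least two vertices is $O((np)^{4h-2}/n^2)=O(\sqrt m)$. By Chebyshev's inequality, $[n]_p$ a.a.s.\ spans $O(m^{1+2h\eta})$ edges.

Delete one vertex from each of these solutions and pairs, and then all vertices whose degree exceeds a large multiple of $m^{(2h-1)\eta}$. A.a.s., $\Omega(m^{1+\eta})$ vertices remain. Theorem~\ref{thm:DLR} now gives an independent set of size $\Omega(m(\log n)^{1/(2h-1)})$ among them, and this is a $B_h$-set.
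\end{proof}

\end{document}
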